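\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathrm G}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sg}{\mathrm S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\numberwithin{equation}{section}

\title[Nearly parallel $\G_2$-structures around an associative]{Nearly parallel G$_{\mathbf 2}$-structures around an associative submanifold}
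\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the germs of nearly parallel $\G_2$-structures along an associative submanifold $Y$, with no symmetry assumption. They correspond bijectively to free real-analytic data: a metric on $Y$, an $\SO(3)$-connection, and a convergent series of tensors of three explicit types. Podest\`a's one-parameter family on $\Sg^3\times\R^4$ is the part fixed by $\SU(2)^3$. It lies in three-parameter families with symmetry $\SU(2)^2$, which we determine, and in an infinite-dimensional family of pairwise non-isomorphic structures whose generic member is proper and has no local Killing fields.
\end{abstract}

\maketitle

\section{Introduction}

A positive $3$-form $\f$ on a $7$-manifold is a \emph{nearly parallel $\G_2$-structure}, or NP-structure, if $d\f=\lambda *_\f\f$ for a constant $\lambda\neq0$. Its metric $g_\f$ is Einstein with positive scalar curvature. After normalizing $\lambda=4$, the cone over $g_\f$ has holonomy in $\Spin(7)$ (\cite{Ba}). We call $\f$ \emph{proper} if the restricted holonomy of the cone is all of $\Spin(7)$. A $3$-dimensional submanifold is \emph{associative} if $\f$ restricts to its volume form.

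Most constructions of NP-structures rely on symmetry. The homogeneous ones were classified in \cite{FKMS}, and those of cohomogeneity one under a simple group in \cite{CS}. Podest\`a (\cite[Theorem 4.1]{Po}) found a family $\mathcal F_a$, $a>0$, of $\SU(2)^3$-invariant NP-structures on $\Sg^3\times\R^4$. Its members are pairwise non-isomorphic and only two are locally homogeneous. They are defined on tubes around the singular orbit $\Sg^3$, which is a round associative sphere of radius proportional to $a$. Podest\`a proposed to look for further solutions by lowering the symmetry to $\SU(2)^2\times\mathrm U(1)$ or to $\SU(2)^2$. For torsion-free structures, the local solutions with these groups are described in \cite[Proposition 4.5]{FHN}. Recently Salamon and Singhal (\cite{SS}) obtained three-parameter families of $\SO(4)$-invariant NP-structures around singular orbits of codimension two, and a compact inhomogeneous example. Zhou (\cite{Z}) outlines further compact examples obtained by gluing.

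Without symmetry, NP-structures can be produced by evolving analytic nearly half-flat structures on a hypersurface (\cite{CLSS}). These initial data are themselves subject to a differential equation. In the torsion-free case Robles and Salur (\cite{RS}), following Bryant (\cite{Br2}), used Cartan--K\"ahler theory to embed every closed oriented analytic Riemannian $3$-manifold as an associative submanifold. Their theorem does not describe the set of all ambient structures.

Here we determine \emph{all} NP-structures near an \emph{arbitrary} associative submanifold $Y$. Expand the metric in Fermi coordinates around $Y$. The term of order $k$ lies in a representation of $\SO(4)$, and we retain its three irreducible components
$$S^{k+4}\C^2\otimes S^{k}\C^2,\qquad S^{k+1}\C^2\otimes S^{k+1}\C^2,\qquad S^{k-2}\C^2\otimes S^{k+2}\C^2 .$$
For $k=1$ the third is absent and the second is replaced by a connection. Our main result, Theorem \ref{Main}, says that these components and the metric of $Y$ can be prescribed at will, subject only to analyticity and convergence, and that they are a complete invariant of the germ. For every prescribed metric on $Y$, the generic solution is proper and has no local Killing fields. Thus one parameter is replaced by a complete set of functional parameters, and the round sphere by any oriented analytic Riemannian $3$-manifold.

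The correspondence is natural, so the solutions with a given symmetry group can be read off from the Clebsch--Gordan formula. In Proposition \ref{sym} we recover $\mathcal F_a$ in this way and find all solutions around $\Sg^3$ for the smaller groups proposed in \cite{Po}. Like the main theorem of \cite{Po}, our results concern a neighbourhood of $Y$. We do not decide which germs extend to closed manifolds.

Several ideas come from earlier work. Expansions around a singular orbit are the method of \cite{EW}, and canonical germs along a zero section appear in hyperk\"ahler geometry in \cite{Fe,Ka}. Our free components are analogous to the null data of general relativity, for which convergence is a known difficulty (see \cite{Fr}). In our problem the difficulty is that, without symmetry, the natural inverse of the Laplacian on polynomials gains only one power of the degree in the $L^2$ norm of the sphere, while two are needed. We remove this loss with a weighted norm of Beurling--Fourier type (see \cite{LS,LST} for such algebras).

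Section 2 introduces the data and the norm. In Section 3 we solve the linearized equations along a normal fibre, with an estimate uniform in the degree. Section 4 contains the main theorem, its proof and the application to invariant structures.

\bigskip
\noindent{\bf Notation.} Analytic means real-analytic, and submanifolds are embedded and connected. Vectors and covectors of a Euclidean space are identified. The letter $C$ denotes positive constants that do not depend on the degree $k$.

\section{Preliminaries}

\subsection{The model space and the group $\SO(4)$}
Let $V=\R^3\oplus\R^4$, where $\R^4=\bH$ has position vector $x$ and $r=|x|$. Let $I_1,I_2,I_3$ be left multiplication by $i,j,k$, and put $\om_i=\langle I_i\cdot,\cdot\rangle$. We regard the $\om_i$ as an oriented orthonormal basis of $\Lambda^2_+\R^4$. Let $e^1,e^2,e^3$ be the standard coframe of $\R^3$ and $(\hat e^1,\hat e^2,\hat e^3)=(e^{23},e^{31},e^{12})$. The standard $\G_2$-structure, with Euclidean metric $g_0$, is
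$$\f_0=e^{123}-\sum e^i\wedge\om_i,\qquad \psi_0=*\f_0=\mathrm{vol}_{\R^4}-\sum\hat e^i\wedge\om_i .$$
The group $\G_2$ is transitive on associative planes. The stabilizer of $\R^3$ is $\SO(4)=\Sp(1)_+\cdot\Sp(1)_-$, whose factors act on $\bH$ from the left and from the right, and which acts on $\R^3$ as on $\Lambda^2_+\R^4$. \emph{Equivariant} will refer to this group.

For $m+n$ even, $[m,n]$ denotes the real irreducible $\SO(4)$-module with complexification $S^m\C^2\otimes S^n\C^2$. Thus
$$\R^3=[2,0],\quad \R^4=[1,1],\quad \Lambda^2_-\R^4=[0,2],\quad S^2_0\R^3=[4,0],\quad S^2_0\R^4=[2,2].$$
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$ on $\R^4$, and $\cH_k\cong[k,k]$ the subspace of harmonic ones. Then $\cP_k=\bigoplus_b r^{2b}\cH_{k-2b}$. We write $X_i$ for the derivative along $I_ix$. On $\cH_l$ we have $\sum X_i^2=-l(l+2)$.

For $k\geq1$ put
$$\Gamma_k=\{\g\in\cP_k\otimes S^2V:\ \g(x,\cdot)=0\}.$$

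\begin{lemma}\label{mult}
Each of $[k+4,k]$, $[k+1,k+1]$ and, for $k\ge2$, $[k-2,k+2]$ occurs exactly once in $\Gamma_k$. They lie in the blocks $S^2\R^3$, $\R^3\otimes\R^4$ and $S^2\R^4$ respectively.
\end{lemma}

\begin{proof}
The space $\Gamma_k$ splits according to the three blocks. The module $[k+4,k]$ occurs once in $\cP_k\otimes S^2V$, namely in $\cH_k\otimes S^2_0\R^3\subset\Gamma_k$. The module $[k-2,k+2]$ also occurs once, in $\cH_k\otimes S^2_0\R^4$. Contraction with $x$ kills it, because it does not occur in $\cP_{k+1}\otimes\R^4$. By parity, $[k+1,k+1]$ can occur only in the mixed block $\cP_k\otimes([3,1]\oplus[1,1])$, where it occurs twice. Contraction with $x$ maps this block onto $\cP_{k+1}\otimes[2,0]$, where it occurs once.
\end{proof}

We denote the sum of these submodules by
$$\cD_k=[k+4,k]\oplus[k+1,k+1]\oplus[k-2,k+2]\subset\Gamma_k,$$
omitting the last summand for $k=1$. Let $\pi:\Gamma_k\to\cD_k$ be the equivariant projection.

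\subsection{Normal form and free data}
Let $(Y,h)$ be a connected analytic Riemannian $3$-manifold. Let $N\to Y$ be an analytic oriented Euclidean bundle of rank four, equipped with an analytic isometry $TY\cong\Lambda^2_+N$. This isometry orients $Y$. Such a bundle exists for every oriented $(Y,h)$, for instance $\R\oplus TY$. Since $w_2(N)=w_2(TY)=0$, the total space of $N$ is always diffeomorphic to $Y\times\R^4$.

Let $A$ be an analytic metric connection on $\Lambda^2_-N$. Together with the Levi-Civita connection of $h$, it defines a metric connection $\nabla$ on $N$. This splits the tangent bundle of the total space as $TY\oplus N$, so that $\f_0$, $\psi_0$ and $g_0$ become tensors on $N$. An analytic tensor $T$ near the zero section $Y$ has a Taylor expansion $T=\sum T_k$ along the fibres. Here $T_k$ is a section of the bundle over $Y$ associated with $\cP_k$ tensored with the relevant tensor module of $V$. We use the same symbol for an $\SO(4)$-module and its associated bundle. A series $\sum T_k$ is \emph{convergent} if it arises in this way.

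An analytic $\G_2$-structure $\f$ near $Y\subset N$, with metric $g$, is in \emph{normal form} if $\f=\f_0$ along $Y$ and
\begin{equation}\label{gauge}
g(x,\cdot)=g_0(x,\cdot)=r\,dr ,
\end{equation}
where $x$ is the Euler field of $N$. By the Gauss lemma, \eqref{gauge} says that the normal exponential map of $Y$ is the identity. It is equivalent to $g_k\in\Gamma_k$ for all $k\ge1$.

\begin{definition}
A \emph{set of free data} is a tuple $(Y,h,N,A,s)$, where $Y,h,N,A$ are as above and $s=\sum_{k\ge1}s_k$ is a convergent series of sections $s_k$ of $\cD_k$, with $s_1$ of type $[5,1]$. An \emph{isomorphism} of free data is an isomorphism of oriented Euclidean bundles that covers an isometry and respects the identifications $TY\cong\Lambda^2_+N$, the connections and the series.
\end{definition}

No differential equation is imposed on the data. For example, $s$ may be any finite sum of analytic sections of the stated types.

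\subsection{A norm on polynomials}
In all estimates we allow complex coefficients. Let $\rho_l$ be the unitary representation $S^l\C^2$ of $\Sg^3=\Sp(1)$. The restriction of $q\in\cH_l$ to $\Sg^3$ is $\mathrm{tr}(F\rho_l(\cdot))$ for a unique matrix $F$. Let $|q|$ be the trace norm of $F$. For $p=\sum_b r^{2b}q_b\in\cP_k$, with $q_b\in\cH_{k-2b}$, define
$$\|p\|=\sum_{0\le b\le k/2}\binom kb^{-1}|q_b| .$$
We call $q_0$ the harmonic part of $p$. For polynomials with values in a fixed vector space, we add the norms of the components in a fixed basis.

\begin{lemma}\label{norm}
For $p\in\cP_k$ and $p'\in\cP_{k'}$ the following hold.
\begin{itemize}
\item[(a)] $\|pp'\|\le\|p\|\,\|p'\|$, and the coordinates satisfy $\|x_a\|=1$.
\item[(b)] $\|\partial_ap\|\le8k\|p\|$.
\item[(c)] $4k(k-1)\|p-q_0\|\le\|\Delta p\|$, where $\Delta=\sum\partial_a^2$.
\item[(d)] $2^{-k}\sup_{\Sg^3}|p(x)|\le\|p\|\le(k+1)^2\sup_{\Sg^3}|p(x)|$.
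\end{itemize}
\end{lemma}

\begin{proof}
(a) For harmonic $q,q'$ we have $qq'=\mathrm{tr}((F\otimes F')(\rho_l\otimes\rho_{l'}))$ on $\Sg^3$. Passing to diagonal blocks does not increase the trace norm. Hence $qq'=\sum_j r^{2j}q''_j$ with $q''_j$ harmonic and $\sum|q''_j|\le|q||q'|$. It remains to note that
$$\binom{k+k'}{b+b'+j}\ge\binom{k+k'}{b+b'}\ge\binom kb\binom{k'}{b'}\qquad\text{if } b+b'+j\le\frac{k+k'}2 .$$
The matrix of $x_a$ is one half of a unitary $2\times2$ matrix, so $\|x_a\|=1$.

(b) We may assume $p=r^{2b}q$ with $q\in\cH_l$ and $k=2b+l$. A unit imaginary quaternion acts in $d\rho_l$ with operator norm $l$, so $|X_iq|\le l|q|$. On $\Sg^3$ we have $\partial_aq=lx_aq+\sum_i(I_ix)_aX_iq$, whence $|\partial_aq|\le4l|q|$. Now $\partial_ap=2bx_ar^{2b-2}q+r^{2b}\partial_aq$, and
\begin{equation}\label{shift}
\|r^{2b-2}q\|=\frac{k(k-1)}{b(k-b)}\|p\|\quad(b\ge1),\qquad \|r^{2b}\partial_aq\|\le\frac{4lk}{k-b}\|p\| .
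\end{equation}
Since $k-b\ge\max(k/2,l)$, both terms of $\partial_ap$ have norm at most $4k\|p\|$.

(c) This follows from $\Delta(r^{2b}q_b)=4b(k-b+1)r^{2b-2}q_b$ and \eqref{shift}.

(d) For $q\in\cH_l$, Schur orthogonality gives $\sup_{\Sg^3}|q(x)|\le|q|\le(l+1)\|q\|_{L^2}$, for the invariant probability measure. Sum over $b$ and use $1\le\binom kb\le2^k$.
\end{proof}

By polarization, a bound for $p\in\cP_k$ on $\Sg^3$ gives a bound on the complex unit ball, at the cost of a factor $C^k$. By (d), a series $\sum T_k$ is therefore convergent if and only if each point of $Y$ has a complex neighbourhood on which all $T_k$ are holomorphic and satisfy $\|T_k(y)\|\le C^{k+1}$. The projection $\pi$ is orthogonal in $L^2(\Sg^3)$. Hence \emph{applying $\pi$ termwise preserves convergence}.

\section{The equations along the normal fibres}

In this section all tensors on $V$ depend only on $x\in\R^4$.

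\subsection{A first order operator}
Up to scale there is one non-zero equivariant first order operator with constant coefficients
$$D:\cP_k\otimes[4,0]\longrightarrow\cP_{k-1}\otimes[3,1].$$
We fix its symbol. Let $\Pi$ be the projection of $\cP_k\otimes[4,0]$ onto its submodule $[k+4,k]$.

\begin{lemma}\label{dirac}
For $k\geq1$ we have $\ker D=[k+4,k]$ and $\|\sigma-\Pi\sigma\|\le Ck^{-1}\|D\sigma\|$. The same holds with the two factors of $\SO(4)$ interchanged.
\end{lemma}

\begin{proof}
The module $[k+4,k]$ does not occur in the target, so $D\Pi=0$. It remains to prove the estimate. Let $\varsigma$ be the symbol of $D$, and let $J_i$ be the generators of $\Sp(1)_+$ on $[4,0]$. Since $\Sp(1)_-$ acts trivially on $[4,0]$, equivariance gives
\begin{equation}\label{symbol}
\varsigma(\eta)^*\varsigma(\xi)=c\langle\eta,\xi\rangle+c'\sum\om_i(\eta,\xi)J_i,\qquad c>0 .
\end{equation}
In particular $\varsigma(\partial)^*D=c\Delta$. Let $\sigma_0$ be the harmonic part of $\sigma$. Lemma \ref{norm}(b),(c) give $\|\sigma-\sigma_0\|\le Ck^{-1}\|D\sigma\|$, and then $\|D\sigma_0\|\le C\|D\sigma\|$. As $\Pi\sigma=\Pi\sigma_0$, we may assume that $\sigma$ lies in
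$$\cH_k\otimes[4,0]=\bigoplus_{j=0}^{\min(k,4)}[k+4-2j,k].$$
By \eqref{symbol}, the operator $T=\varsigma(x)^*D$ equals $ck+c'\sum J_iX_i$. On the space above it is an affine function of the Casimir operator of $\Sp(1)_+$, with slope independent of $k$. It vanishes for $j=0$, which forces $c'\ne0$. The Casimir eigenvalue on $[m,n]$ is proportional to $m(m+2)$. Hence the eigenvalues of $T$ are
$$t_j=c''j(k+5-j),$$
with $c''\neq0$ independent of $k$. Thus $\Pi=\prod_{j\ge1}(1-T/t_j)$. There are at most four factors, $|t_j|\ge|c''|k$ in each of them, and $T$ has operator norm at most $Ck$. Expanding the product gives $\|\sigma-\Pi\sigma\|\le Ck^{-1}\|T\sigma\|\le Ck^{-1}\|D\sigma\|$.
\end{proof}

\subsection{The linearized equations}
For $u\in\Lambda^3V$, let $\Theta u$ and $\g(u)$ be the derivatives of $*_\f\f$ and $g_\f$ at $\f_0$ in the direction $u$. Put
$$Lu=(du,\,d\Theta u),\qquad u\in\cP_k\otimes\Lambda^3V.$$
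By \cite[Proposition 1]{Br3}, every $\G_2$-structure $\f$, with $\psi=*_\f\f$, satisfies
\begin{equation}\label{torsion}
(d\f,d\psi)=(\tau_0\psi+3\tau_1\wedge\f+*\tau_3,\ 4\tau_1\wedge\psi+\tau_2\wedge\f)
\end{equation}
for some $\tau_0\in\Lambda^0$, $\tau_1\in\Lambda^1$, $\tau_2\in\Lambda^2_{14}$ and $\tau_3\in\Lambda^3_{27}$. At each point, the pairs of this form make up a $49$-dimensional space $\cT_\f\subset\Lambda^4\oplus\Lambda^5$. Write $\cT=\cT_{\f_0}$. Differentiating \eqref{torsion} along $\f_0+tu$ shows that $Lu$ belongs to
$$\cZ_{k-1}=\{F\in\cP_{k-1}\otimes\cT:\ dF=0\}.$$

To compute $L$, write $u=\Xi\cdot\f_0+\iota_v\psi_0$. Here $v\in\R^4$, and $\Xi$ is the derivation given by
$$\Xi e^i=\tau e^i+\sum_j\sigma_{ij}e^j+a_i,\qquad \Xi|_{\R^4}=\tfrac12\mu+\sum\xi_iI_i,$$
with $\tau,\xi_i\in\R$, $\sigma\in S^2_0\R^3$, $a_i\in\R^4$ and $\mu\in S^2\R^4$. Set
$$\alpha_i=a_i-\iota_v\om_i,\qquad\beta_i=\Xi\cdot\om_i,\qquad\sigma_i=\sum_j\sigma_{ij}\om_j .$$
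We have $\Theta u=\Xi\cdot\psi_0-v\wedge\f_0$ and $\g(u)=\Xi\cdot g_0$. Also $\iota_v\om_i\wedge\om_i=*v$ for each $i$, where $*$ is now the star operator of $\R^4$. Therefore
\begin{equation}\label{u}
\begin{aligned}
u&=3\tau e^{123}+\sum\hat e^i\wedge\alpha_i-\sum e^i\wedge(\beta_i+\tau\om_i+\sigma_i)-2*v-\sum\alpha_i\wedge\om_i,\\
\Theta u&=e^{123}\wedge v-\sum\hat e^i\wedge(\beta_i+2\tau\om_i-\sigma_i)+\cdots,
\end{aligned}
\end{equation}
where the omitted terms contain at most one factor $e^i$.

The map $(\mu,\xi)\mapsto\beta$ is an isomorphism onto the $13$-dimensional space of triples of $2$-forms for which the matrix $\langle\beta_i,\om_j\rangle$ is scalar plus skew. So \eqref{u} shows that $(\tau,\sigma,\alpha,v,\beta)$ are linear coordinates on the $35$-dimensional space $\Lambda^3V$. The three blocks of $\g(u)$ are $2(\tau\,\mathrm{Id}+\sigma)$, $(a_i)$ and $\mu$.

By \eqref{u} there is a constant linear map $\kappa$ on $\Lambda^4V\oplus\Lambda^5V$ with
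\begin{equation}\label{kappa}
\kappa(Lu)=\big(d\tau,\ (d\alpha_i),\ dv,\ d{*v},\ (d\beta_i),\ (d\sigma_i)\big).
\end{equation}
It is built by taking coefficients of monomials in the $e^i$, wedging with the $\om_i$, and forming linear combinations. Hence it sends closed forms to closed forms.

The triple $(d\sigma_i)$ takes values in a non-zero quotient of $[1,1]\otimes[4,0]$ inside $\R^3\otimes\Lambda^3\R^4=[3,1]\oplus[1,1]$. This must be $[3,1]$, so we may write $(d\sigma_i)=D\sigma$. For $k=1$, the right side of \eqref{kappa} fills the space
$$\cT'=\Lambda^1\oplus(\Lambda^2)^3\oplus\Lambda^2\oplus\Lambda^4\oplus(\Lambda^3)^3\oplus[3,1]$$
of forms on $\R^4$, whose dimension is $4+18+6+1+12+8=49$. Thus $\kappa:\cT\to\cT'$ is an isomorphism.

\subsection{Solvability with a uniform estimate}
Let $\cS_k$ be the space of $u\in\cP_k\otimes\Lambda^3V$ with $\g(u)\in\Gamma_k$. It is defined by the conditions $a_i(x)=0$ and $\mu(x,\cdot)=0$.

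\begin{proposition}\label{linear}
For every $k\ge1$, the equivariant map
$$\cS_k\longrightarrow\cZ_{k-1}\oplus\cD_k,\qquad u\longmapsto(Lu,\pi\g(u))$$
is an isomorphism, and $\|u\|\le C\big(k^{-1}\|Lu\|+\|\pi\g(u)\|\big)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the estimate when $\pi\g(u)=0$.} Put $\ep=\|Lu\|/k$, and write $O(\ep)$ for a term of norm at most $C\ep$. All entries of \eqref{kappa} are $O(k\ep)$. By Schur's lemma, every equivariant linear function of $\g(u)$ with values in a module of one of the types in $\cD_k$ vanishes.

Euler's formula $k\tau=d\tau(x)$ gives $\tau=O(\ep)$. Since $\Pi\sigma=0$, Lemma \ref{dirac} gives $\sigma=O(\ep)$.

Next we treat $v$ and $\alpha$. A $1$-form $\eta$ on $\R^4$ with coefficients in $\cP_k$ satisfies
\begin{equation}\label{cartan}
(k+1)\eta=d(\eta(x))+\iota_xd\eta .
\end{equation}
So $v=df+O(\ep)$ with $f\in\cP_{k+1}$, and the bound on $d{*v}$ gives $\Delta f=O(k\ep)$. By Lemma \ref{norm}(c), $f$ differs from its harmonic part $f_0$ by $O(\ep/k)$. Hence $v=df_0+O(\ep)$. From $a_i(x)=0$ we get $\alpha_i(x)=v(I_ix)$, and \eqref{cartan} yields
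$$\alpha_i=\frac{d(X_if_0)}{k+1}+O(\ep).$$
Consequently
\begin{equation}\label{ell}
\sum_i a_i(I_ix)=\frac{\sum X_i^2f_0}{k+1}+3(k+1)f_0+O(\ep)=2kf_0+O(\ep).
\end{equation}
The harmonic part of the left side is an equivariant linear function of $\g(u)$ of type $[k+1,k+1]$, so it vanishes. Thus $f_0=O(\ep/k)$, and $v,\alpha_i=O(\ep)$.

Finally we treat $\mu$ and $\xi$. To first order in $t$, the forms $\om_i+t\beta_i$ are an orthonormal frame of $\Lambda^2_+$ for the metric $g_0+t\mu$ on $\R^4$. Let $\theta=(\theta_i)$ be the linearized Levi-Civita connection form in this frame. With a suitable sign convention,
$$d\beta_1=\theta_2\wedge\om_3-\theta_3\wedge\om_2,$$
and cyclically. These equations define an isomorphism $(\Lambda^1)^3\to(\Lambda^3)^3$, so $\theta=O(k\ep)$.

Let $R$ be the linearized curvature tensor of $\mu$, with components $W^+$, $W^-$ and $\mathrm{Ric}$. The curvature of $\Lambda^2_+$ determines $W^+$ and $\mathrm{Ric}$, and its linearization is $d\theta$. Hence $W^+,\mathrm{Ric}=O(k^2\ep)$. The tensor $W^-\in\cP_{k-2}\otimes[0,4]$ has no component of type $[k-2,k+2]$. In particular it vanishes for $k\le2$. For $k\geq3$, the second Bianchi identity expresses $\mathrm{div}\,W^-$ through first derivatives of $\mathrm{Ric}$, so $\mathrm{div}\,W^-=O(k^3\ep)$. Lemma \ref{dirac}, with the factors interchanged, gives $W^-=O(k^2\ep)$. Thus $R=O(k^2\ep)$ in all cases.

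Now contract
$$2R_{acbd}=\partial_c\partial_b\mu_{ad}+\partial_a\partial_d\mu_{cb}-\partial_a\partial_b\mu_{cd}-\partial_c\partial_d\mu_{ab}$$
with $x_cx_d$ and use $\mu(x,\cdot)=0$. The result is
\begin{equation}\label{radial}
2R(\cdot,x,\cdot,x)=-k(k+1)\mu ,
\end{equation}
so $\mu=O(\ep)$. The form $\theta$ is the sum of a linear expression in $\partial\mu$ and a fixed non-zero multiple of $d\xi$, because $\xi$ merely rotates the frame. Hence $d\xi=O(k\ep)$ and $\xi=O(\ep)$. This proves $u=O(\ep)$.

\emph{Step 2: each $s\in\cD_k$ equals $\g(u)$ for some $u\in\cS_k$ with $Lu=0$ and $\|u\|\le C\|s\|$.} The summands of $\cD_k$ lie in different blocks, so we may treat them separately. Coordinates that are not mentioned are set to zero.

For $s\in[k+4,k]$ take $\sigma=s/2$, so that $D\sigma=0$. For $s\in[k-2,k+2]$ take $\mu=s$. Then $d\beta=0$, because this type does not occur in $\cP_{k-1}\otimes[2,0]\otimes[1,1]$. For the remaining type take $f_0\in\cH_{k+1}$, $v=df_0$ and $\alpha_i=d(X_if_0)/(k+1)$. Then $Lu=0$ and $a_i(x)=0$, and \eqref{ell} holds with no error term. So $f_0\mapsto\g(u)$ is an isomorphism onto the summand $[k+1,k+1]$, and $\|u\|\le Ck\|f_0\|\le C\|\g(u)\|$.

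Given any $u\in\cS_k$, subtract the element just constructed for $s=\pi\g(u)$ and apply Step 1. This proves the estimate, and hence injectivity.

\emph{Step 3: $L(\cS_k)=\cZ_{k-1}$.} We first solve \eqref{kappa} in $\cP_k\otimes\Lambda^3V$, for an arbitrary closed right side in $\cP_{k-1}\otimes\cT'$. The Poincar\'e lemma provides $\tau$, $\alpha_i$ and $v$ with the required differentials. Since $\Delta$ is surjective on polynomials, adding an exact form to $v$ gives the required $d{*v}$.

The Poincar\'e lemma also provides $2$-forms with the differentials required of the $\beta_i$. On self-dual forms $d^+d^*$ is a non-zero multiple of $\Delta$, so by adding exact forms we can make these $2$-forms anti-self-dual. They are then an admissible triple $\beta$.

For $\sigma$, consider the exterior derivative $D':\cP_{k-1}\otimes[3,1]\to\cP_{k-2}\otimes[2,0]$. As in \eqref{symbol}, its composition with its formal adjoint is a non-zero multiple of $\Delta$ on $[2,0]$-valued polynomials. Hence $D'$ is onto, and
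$$\dim\ker D'=8\binom{k+2}3-3\binom{k+1}3=5\binom{k+3}3-(k+5)(k+1).$$
By Lemma \ref{dirac} this is the rank of $D$. So $\mathrm{im}\,D=\ker D'$, as required.

It remains to move the solution into $\cS_k$. Let $\zeta=\zeta'+\zeta''\in\cP_{k+1}\otimes(\R^3\oplus\R^4)$ be a vector field. The form $\mathcal L_\zeta\f_0$ lies in $\ker L$, and
$$\g(\mathcal L_\zeta\f_0)(x,\cdot)=(k+1)\zeta'+k\zeta''+d\langle\zeta'',x\rangle .$$
If this vanishes, contraction with $x$ gives $\langle\zeta'',x\rangle=0$, and then $\zeta=0$. So the right side is an automorphism of $\cP_{k+1}\otimes V$, and a suitable $\mathcal L_\zeta\f_0$ corrects any solution to one in $\cS_k$. Together with Step 2, this proves surjectivity.
\end{proof}

\section{The Main Theorem}

We fix $\lambda\ne0$. All NP-structures below satisfy $d\f=\lambda*_\f\f$. An isomorphism of germs along submanifolds is required to match the submanifolds.

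\begin{theorem}\label{Main}
Germs of NP-structures along associative submanifolds are classified by free data, in the following sense.
\begin{itemize}
\item[(1)] For every set of free data $(Y,h,N,A,s)$ there is exactly one germ of NP-structure $\f$ in normal form along $Y\subset N\cong Y\times\R^4$ whose metric satisfies
$$\pi(g_k)=s_k\qquad\text{for all }k\ge1 .$$
The submanifold $Y$ is associative, its induced metric is $h$, and its normal connection induces $A$.
\item[(2)] Every germ of an NP-structure along an associative submanifold is isomorphic to one of these.
\item[(3)] The isomorphisms between two such germs are exactly the isomorphisms of their free data. When the submanifolds are compact, non-isomorphic data give non-isomorphic NP-structures on all sufficiently thin tubes $\{r<\ep\}$.
\item[(4)] Fix $(Y,h,N,A)$ and $p\in Y$. If the $5$-jet of $s$ at $p$ lies in a certain non-empty Zariski open set, then $\f$ is proper and, on a connected neighbourhood of $Y$, no open subset carries a non-zero Killing field.
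\end{itemize}
\end{theorem}

We prove existence in two lemmas. To a positive form $\f\in\Lambda^3V$ near $\f_0$, associate the unique $u\in\Lambda^3V$ that has the same $\Lambda^3_7$-component as $\f$ and satisfies $\g(u)=g_\f-g_0$. This map is analytic and equivariant, and its differential at $\f_0$ is the identity. Inverting it, we obtain
$$\chi:=(\f,\psi)=(\f_0,\psi_0)+(u,\Theta u)+Q(u),\qquad\psi=*_\f\f,$$
where $Q$ is a convergent power series with no terms of degree less than two. A structure on $N$ is in normal form exactly when $u=\sum_{k\ge1}u_k$ with $u_k\in\cS_k$, and then $g_k=\g(u_k)$. The term $Q(u)_k$ depends only on $u_1,\dots,u_{k-1}$.

Take a local analytic oriented orthonormal frame of $N$, with connection matrix $\Upsilon$ and curvature $\Phi$. It gives a coframe $e^i$, $\eta=dx+\Upsilon x$ of the total space, in which $\f_0$ has constant coefficients. We have $d\eta=\Phi x-\Upsilon\wedge\eta$ and
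$$df=\sum_a\partial_af\,\eta^a+\sum_i\big(e_if-\partial_{\Upsilon(e_i)x}f\big)e^i .$$
Hence $d=\delta+d_0+d_1$, where the three terms change the degree of the coefficients in $x$ by $-1$, $0$ and $1$. Here $\delta$ is the fibrewise derivative, denoted by $d$ in Section 3. The operator $d_0$ is a combination of the identity, the derivatives $\partial/\partial y_i$ along $Y$ and the operators $x_b\partial_a$, with analytic matrix coefficients depending on $y\in Y$. The operator $d_1$ is algebraic and linear in $x$.

\begin{lemma}\label{formal}
There is a unique formal series $u=\sum_{k\ge1} u_k$, with $u_k$ an analytic section of $\cS_k$, such that $d\f=\lambda\psi$ and $\pi\g(u_k)=s_k$ for all $k$.
\end{lemma}

\begin{proof}
The equation is equivalent to the vanishing of $E=(E',E'')=(d\f-\lambda\psi,d\psi)$. The term of degree $k-1$ in $E$ is $Lu_k+F_k$, where
\begin{equation}\label{F}
F_k=\delta Q(u)_k+d_0\chi_{k-1}+d_1\chi_{k-2}-\lambda(\psi_{k-1},0),\qquad \chi_{-1}=0.
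\end{equation}
This depends only on $u_1,\dots,u_{k-1}$. Suppose that these have been chosen so that $E$ vanishes in degrees less than $k-1$.

For the $\G_2$-structure defined by $u_1+\dots+u_{k-1}$, the expansion of $E$ then starts with $F_k$. By \eqref{torsion}, $E$ takes values in $\cT_\f$. Since $\f=\f_0$ along $Y$, the term $F_k$ takes values in $\cT$. The identities $dE'=-\lambda E''$ and $dE''=0$, read in degree $k-2$, give $\delta F_k=0$. So $F_k$ is a section of $\cZ_{k-1}$. By Proposition \ref{linear}, the equations
\begin{equation}\label{rec}
Lu_k=-F_k,\qquad\pi\g(u_k)=s_k
\end{equation}
have a unique solution in each fibre. By equivariance these solutions form a global analytic section of $\cS_k$.
\end{proof}

\begin{lemma}\label{conv}
The series $u$ is convergent.
\end{lemma}

\begin{proof}
Around a point of $Y$ choose a complex polydisc $\Omega$ of radius at most one. We take it so small that the coefficients of $d_0,d_1$ are bounded and holomorphic on $\Omega$, and the $s_k$ are holomorphic with $\|s_k(y)\|\le C^k$. By \eqref{rec}, all $u_k$ are holomorphic on $\Omega$.

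We use Nagumo's norms (\cite{Na}). Let $\varrho(y)\le1$ be the distance to $\partial\Omega$. For a term $T_k$ of degree $k$ in $x$ put
$$[T_k]=\sup_{y\in\Omega}\varrho(y)^k\|T_k(y)\| .$$
These norms are submultiplicative by Lemma \ref{norm}(a). Cauchy's estimate on a disc of radius $\varrho(y)/(k+1)$ gives
$$\varrho^k\,\|\partial T_{k-1}/\partial y_i\|\le Ck\,[T_{k-1}].$$
Together with Lemma \ref{norm}(a),(b) and \eqref{F}, this yields
$$\varrho^k\|F_k\|\le Ck\big([Q(u)_k]+[\chi_{k-1}]+[\chi_{k-2}]\big).$$
The factor $k^{-1}$ in Proposition \ref{linear} cancels the factor $k$, so
\begin{equation}\label{maj}
[u_k]\le C\big([s_k]+[Q(u)_k]+[\chi_{k-1}]+[\chi_{k-2}]\big).
\end{equation}

Put $U(t)=\sum[u_k]t^k$ and $S(t)=\sum[s_k]t^k$. The series $S$ converges near $0$. Write $\ll$ for coefficientwise inequality. By submultiplicativity, $\sum[Q(u)_k]t^k\ll q(U)$ with $q(z)=Cz^2/(1-Cz)$. Thus \eqref{maj} gives $U\ll\Psi(t,U)$, where
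$$\Psi(t,z)=C\big(S(t)+q(z)+(t+t^2)(1+z+q(z))\big).$$
This function has non-negative coefficients, and $\Psi(0,0)=\partial_z\Psi(0,0)=0$. By the implicit function theorem, $Z=\Psi(t,Z)$ has a holomorphic solution with $Z(0)=0$. The $k$-th coefficient of $\Psi(t,U)$ involves only earlier coefficients of $U$, so $U\ll Z$ by induction. Hence $\|u_k(y)\|\le C^k$ on a smaller polydisc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Existence and uniqueness follow from Lemmas \ref{formal} and \ref{conv}. Since $\f=\f_0$ along $Y$, the zero section is associative with metric $h$. Let $\nabla^\perp$ be its normal connection. For any metric in Fermi coordinates, the mixed block of $g_1$ is
\begin{equation}\label{conn}
g_1(e_i,\nu)=\langle(\nabla^\perp_{e_i}-\nabla_{e_i})x,\nu\rangle,\qquad\nu\in N .
\end{equation}
Its component in $\R^3\otimes\Lambda^2_-=[2,2]$ is the difference of the connections induced on $\Lambda^2_-N$. This component vanishes because $s_1$ has type $[5,1]$.

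(2) The Einstein metric $g_\f$ is analytic in harmonic coordinates (\cite{DK}). So is $\f$, since it is an eigenform of the Laplacian. An associative submanifold $Y$ is minimal, because the cone over it is calibrated, and is therefore analytic (\cite{Mo}). Along $Y$, the form $\f$ orients the normal bundle $N$ and identifies $TY$ with $\Lambda^2_+N$. Let $A$ be induced by $\nabla^\perp$. The pull-back of $\f$ by the normal exponential map is in normal form. The series $s=\sum\pi(g_k)$ is convergent by \S2.3, and $s_1$ has type $[5,1]$ by \eqref{conn}. Now apply the uniqueness in (1).

(3) An isomorphism of germs is an isometry, so it commutes with the normal exponential maps. In normal form it is therefore a linear bundle map, and it preserves the data because their construction in (2) is natural. Conversely, an isomorphism of data preserves $\f$ by the uniqueness in (1).

If $Y$ is compact, the metric completion of a thin tube $\{r<\ep\}$ is the closed tube, and the distance to the added boundary is $\ep-r$. This distance is maximal exactly on $Y$. So every isomorphism between two such tubes matches the zero sections.

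(4) Use coordinates $y$ on $Y$ centred at $p$, with $dy_i=e^i$ at $p$. By \emph{order} we mean total degree in $(y,x)$. The operator $d$ lowers the order by at most one, while solving $Lu_k=-F_k$ raises it by one. Induction in \eqref{rec} gives two facts. First, the $5$-jet of $g$ at $p$ is a polynomial function of the $5$-jet of $s$. Second, a change of $s$ of order $n$ changes $g$ only in orders $\ge n$, and in order $n$ it does so linearly.

Let $R$ and $W$ be the curvature and Weyl tensors of $g$, and let $\nabla$ now denote its Levi-Civita connection. Consider the following conditions at $p$:
\begin{itemize}
\item[(i)] if $v\in V$ and $\iota_vW=0$, then $v=0$;
\item[(ii)] if $v\in V$ and $B\in\mathfrak{so}(V)$ satisfy $\nabla_v\nabla^jR+B\cdot\nabla^jR=0$ for $j=0,2$, then $v=0$ and $B=0$.
\end{itemize}
Both are Zariski open conditions on the $5$-jet of $s$.

Condition (ii) excludes non-zero germs of Killing fields at $p$. Local Killing fields of an analytic metric extend along paths (\cite{No}), so (ii) excludes them everywhere.

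Condition (i) implies that $\f$ is proper. Indeed, by the theorems of Berger and de Rham, a smaller restricted holonomy group of the cone fixes a non-zero element of $\R^8$ or of $\mathfrak{spin}(7)^\perp\subset\Lambda^2\R^8$ (see \cite[\S10.5]{J}). The curvature of the cone is given by $W$ and takes values in $\mathfrak g_2$. As $\mathfrak g_2$-modules, the two spaces are $\R\oplus V$ and $V$. Since (i) persists near $p$, we would obtain a non-zero parallel vector field that is radial on an open set. No cone has such a field.

It remains to find one jet satisfying (i) and (ii). We may use local sections, since every finite jet is realized by global analytic ones. Write $R(\g)$ for the linearized curvature of a polynomial $\g$ with values in $S^2V$. We take
$$s=t\,(w+\epsilon\sigma)+t'\,|y|^2w',$$
with $w\in[0,4]\subset\cD_2$, $\sigma\in[6,2]\subset\cD_2$ and $w'\in[1,5]\subset\cD_3$ chosen as follows.

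By \eqref{radial}, $w\mapsto R(w)$ identifies $[0,4]$ with the anti-self-dual Weyl tensors of $\R^4$. Choose $R(w)$ with three distinct eigenvalues. Non-zero anti-self-dual forms are non-degenerate, so $\iota_vR(w)=0$ exactly when $v\in\R^3$. Let $J$ be right multiplication by $i$, put $m_j=\langle I_jx,Jx\rangle$, and set
$$\sigma_{23}=m_1,\qquad\sigma_{31}=m_2,\qquad\sigma_{12}=m_3,\qquad\sigma_{jj}=0 .$$
Then $\sigma_{ij}=\sum c_{ijl}m_l$ with $c$ symmetric and trace-free, so $\sigma$ has type $[6,2]$. Up to the curvature symmetries, the only components of $R(\sigma)$ are $R_{iajb}=-\frac12\partial_a\partial_b\sigma_{ij}$.

Put $R_*=R(w)+\epsilon R(\sigma)$ with $\epsilon\neq0$. If $\iota_vR_*=0$, evaluation on three vectors of $\R^4$ gives $v\in\R^3$. Then $\sigma v=0$, so $v=0$.

We claim that for small $\epsilon\ne0$ no non-zero $B\in\mathfrak{so}(V)$ annihilates $R_*$. As $R_*$ is invariant under $x\mapsto-x$, we may treat the off-diagonal and block diagonal parts of $B$ separately. A non-zero off-diagonal $B$ does not preserve $\R^3$, so it does not annihilate $R(w)$. By compactness, the same holds for $R_*$ when $\epsilon$ is small. A block diagonal
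$$B=(B_0,B_+,B_-)\in\mathfrak{so}(3)\oplus\mathfrak{sp}(1)_+\oplus\mathfrak{sp}(1)_-$$
that annihilates $R_*$ annihilates both $R(w)$ and $\sigma$. The first condition gives $B_-=0$. The second shows that $B_0$ preserves the space of symmetric matrices with zero diagonal, so $B_0=0$. Then $B_+$ kills all $m_j$, so $B_+=0$. This proves the claim.

By Step 2 of Proposition \ref{linear}, both $R_p$ and $W_p$ equal $tR_*$ plus a term independent of $t,t'$. Fix $t$ large. Then (i) holds, and $B\mapsto B\cdot R_p$ is injective. Hence the equation with $j=0$ in (ii) implies $|B|\le C|v|$, with $C$ independent of $t'$.

For $w'\in[1,5]$, the tensor $R(w')$ is a linear map $\R^4\to[0,4]$, which is non-zero for $w'\ne0$ by \eqref{radial}. For a unit vector $v\in\R^4$, the map $w'\mapsto\partial_vR(w')$ is therefore non-zero. It is onto, because the stabilizer of $v$ acts irreducibly on $[0,4]$. Its kernel has codimension five, while $v$ ranges over a $3$-sphere. So we can choose $w'$ with $R(w')$ injective.

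The term $t'|y|^2w'$ has order five. It leaves $\nabla^jR_p$ unchanged for $j\le2$, and changes $\nabla^3R_p$ by $t'\partial^3R(\g')$, where $\g'=|y|^2w'+O(|x|^4)$ is homogeneous of order five. The components of $R(\g')$ with all indices in $\R^4$ are $|y|^2R(w')+O(|x|^2)$. Suppose $\partial_vR(\g')=0$. The terms of degree zero in $x$ give $v\in\R^3$, and those of degree one then give $v=0$. So for large $t'$ the equation with $j=2$, together with $|B|\le C|v|$, forces $v=0$ and $B=0$. This proves (ii).
\end{proof}

\begin{remark}
The proof of (1)--(3) also applies to $\lambda=0$, if the equation $d\psi=0$ is included. For $k\geq 2$ we have $\dim\cD_k=3k^2+12k+6$. This growth agrees with Bryant's count of six functions of six variables for local torsion-free structures (\cite{Br1}).
\end{remark}

We finish with the invariant structures. Up to quaternionic conjugation in the fibre, the action of $\Sp(1)^3=\SU(2)^3$ on $\Sg^3\times\bH$ studied in \cite{Po} is
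$$(q_1,q_2,q_3)\cdot(y,x)=(q_1y\bar q_3,\ q_3x\bar q_2).$$
Let $\G_{ij}\cong\SU(2)^2$ be the product of the $i$-th and $j$-th factors. Each $\G_{ij}$ acts with cohomogeneity one. The map $(y,x)\mapsto(\bar y,yx)$ exchanges $\G_{12}$ and $\G_{23}$, so only $\G_{12}$ and $\G_{13}$ need be considered.

\begin{proposition}\label{sym}
\begin{itemize}
\item[(a)] Let $(Y,h,N)$ be as in \S2.2, and let $\Sp(1)$ act non-trivially by automorphisms of $(Y,h,N)$ that fix $Y$ pointwise. Then there is exactly one invariant germ $\f_h$ of NP-structure in normal form.
\item[(b)] Up to isomorphism, the $\G_{12}$-invariant germs along $\Sg^3$ are the $\f_h$ with $h$ left-invariant, for either orientation. They are classified by the oriented isometry class of $h$, which depends on three parameters.
\item[(c)] The $\G_{13}$-invariant germs along $\Sg^3$ also depend on three parameters. They are classified by the radius of the round metric $h$ and the eigenvalues of a trace-free symmetric $3\times3$ matrix $w$, both arbitrary.
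\end{itemize}
The symmetry extends to $\SU(2)^2\times\mathrm U(1)$ exactly when $h$ is a Berger metric (possibly round) in (b), or $w$ has a repeated eigenvalue in (c). The family $\mathcal F_a$ is the case of round $h$ in (b), and of $w=0$ in (c).
\end{proposition}

\begin{proof}
By Theorem \ref{Main}(3), we only have to find the invariant free data.

(a) The group acts trivially on $\Lambda^2_+N=TY$, so it acts on each fibre as $\Sp(1)_-$. Its generators trivialize $\Lambda^2_-N$, and the product connection is the only invariant one. Every summand $[m,n]$ of every $\cD_k$ has $n>0$, so $s=0$.

In (b) and (c) the group contains the involution $x\mapsto-x$. Its fixed set $\Sg^3$ is associative for every invariant structure, since a non-trivial involution in $\G_2$ fixes an associative plane.

(b) The metric $h$ is left-invariant. An equivariant identification $T\Sg^3\cong\Lambda^2_+N$ amounts to a positively oriented left-invariant orthonormal frame. Two such frames differ by an element of $\Sp(1)_+$, which commutes with $\G_{12}$. Now apply (a) to the second factor.

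(c) The isotropy group $\Sp(1)$ acts irreducibly on both $T_pY$ and $N_p$, so its image in $\SO(4)$ is $\Sp(1)_+$. Hence $h$ is round, and the homogeneous bundle $N$ is determined. The action trivializes $\Lambda^2_-N$. The product connection is the only invariant one, because $[2,2]$ has no $\Sp(1)_+$-fixed vector. The only summand $[0,n]$ among all the $\cD_k$ is $[0,4]\subset\cD_2$. Thus $s$ is a constant element $w$ of $S^2_0\Lambda^2_-$. Its eigenvalues are invariants of the data, and the remaining factor of $\Sp(1)^3$ conjugates any two matrices with the same eigenvalues.

Finally, the remaining factor acts on $h$ in (b), and on $w$ in (c), by conjugation of symmetric matrices. The last assertions follow by computing its stabilizers.
\end{proof}

\end{document}
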